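# EXACT 3D+1 PARAMETRIC VORTEX WAVES OF MAXWELL'S EQUATIONS IN A KERR MEDIUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact solutions, localized in all three directions, are constructed for the full Maxwell equations in a homogeneous medium with instantaneous Kerr response. The term $\nabla(\nabla\cdot E)$ and all harmonics and combination frequencies are kept. Any finite set of sufficiently weak incoming waves determines a unique small solution decaying as $1/r$. The frequencies, polarizations and angular momenta are arbitrary, so the parametric triplet $2\omega_3=\omega_1+\omega_2$ exists for every $l\ge1$ and without a condition on the angle between the waves. For a suitable choice of incoming vortices, every generated harmonic has an exact vortex charge. In a focusing medium we also show, at any amplitude, that faster decay and finite energy are impossible. For the reduced wave equation without $\nabla(\nabla\cdot E)$, separated $l=1$ solutions of arbitrarily large amplitude are found.

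## 1. Introduction.

Kovachev [1] proposed localized 3D+1 vortex states of three waves with $2\omega_3=\omega_1+\omega_2$, which he called optical mesons. His construction omits $\nabla(\nabla\cdot E)$ and keeps only the three chosen frequencies. It also requires $l=1$ and an angle of $60^\circ$ between the polarizations. Related amplitude equations were treated in [2]. Parametric vortex beams, and the conversion of their charges in cascaded mixing, were studied with envelope equations in [3,4].

The rigorous theory began with a single frequency. Small solutions of nonlinear Helmholtz equations with a prescribed linear wave were obtained in [5,6]. Mandel [7] extended this to the monochromatic curl-curl equation. For a constant cubic coefficient his result needs a cylindrically symmetric azimuthal field, which makes the divergence vanish. Monochromatic solutions were also found by dual variational methods [8]. All of these models discard the third harmonic.

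Solutions containing all harmonics and decaying as $1/r$ are known for the scalar Klein-Gordon equation with radial symmetry [9]. That equation is semilinear, whereas the Kerr term in Maxwell's equations contains the highest derivatives. For Maxwell's equations, exact polychromatic waves have been obtained with delta-function coefficients [10] and in waveguides with instantaneous or retarded response [11–13]. They need an inhomogeneous medium and are not localized in all three directions. We know of no earlier existence result for time-periodic or quasi-periodic waves, localized in three dimensions, in a homogeneous medium with instantaneous Kerr response.

Such a result is proved below (Result 2), together with its optimal localization (Result 3). Several tools are borrowed. The radial multiplier is that of Morawetz [14], used for stationary problems in [15]. The multiplier growing like $r$ is that of [16]. The combination of local energy estimates with rotation generators comes from the theory of quasilinear waves [17]. Here these tools are applied to fields averaged over the phases of the waves, which avoids both small denominators and loss of derivatives.

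## 2. The equations and the orders of magnitude.

We take $c/n_0=1$ and normalize the field so that $|E|\approx1$ is the strong field of [1]. The real field $U=(E,B)$ satisfies

$$\partial_t\big(E+N(E)\big)=\nabla\times B,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot\big(E+N(E)\big)=\nabla\cdot B=0, \tag{1}$$

where $N(E)=\kappa|E|^2E$. The medium is focusing for $\kappa=1$ and defocusing for $\kappa=-1$.

Fix any $\omega\in\mathbb R^d$. We seek fields depending on $d$ phases,

$$U(\theta,x)=\sum_{n\in\mathbb Z^d}U_n(x)e^{-in\cdot\theta},\qquad \partial_t=\omega\cdot\partial_\theta .$$

The physical field is $U(\omega t,x)$. The components of $\omega$ may be commensurate or not. We fix an integer $s\ge d+4$, and solutions of Maxwell's equations are understood to be of class $C^s$.

The coupled-wave models can be treated at the same time. Let $\Lambda=-\Lambda\subset\mathbb Z^d$, and let $\Pi$ retain the harmonics $n\in\Lambda$. We consider

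$$\partial_t\big(E+\Pi N(E)\big)=\nabla\times B,\quad \partial_tB=-\nabla\times E,\quad \nabla\cdot\big(E+\Pi N(E)\big)=\nabla\cdot B=0,\quad U=\Pi U. \tag{2}$$

For $\Lambda=\mathbb Z^d$ this is (1). For $\omega=(\omega_3,\Omega)$ and $\Lambda=\pm\{(1,-1),(1,0),(1,1)\}$ it is the three-wave problem with $\omega_{1,2}=\omega_3\mp\Omega$, including cross-phase modulation and four-photon mixing.

Put $r=|x|$, $\hat x=x/r$ and $\sigma=1+r$. Brackets $\langle\cdot\rangle$ denote the average over $\theta$. In Sections 4–6, integrals of fields over space or over spheres include this average, and $\|\cdot\|$ is the corresponding $L^2$ norm.

Let $Z^\alpha$ denote any product of $|\alpha|$ operators chosen among $\partial_{\theta_k}$, $\partial_{x_k}$ and the rotation generators

$$L_kE=\big((\mathbf i_k\times x)\cdot\nabla\big)E-\mathbf i_k\times E,$$

where $\mathbf i_k$ are the coordinate unit vectors. These operators commute with $\Pi$ and with the linear Maxwell equations. Since the medium is isotropic, they obey the Leibniz rule on $N$, regarded as a symmetric trilinear form.

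The incoming radiation is specified by a finite sum of regular linear waves,

$$U_0=\operatorname{Re}\sum_j e^{-in_j\cdot\theta}\int_{|\xi|=1}\big(g_j(\xi),\ \xi\times g_j(\xi)\big)\,e^{i(n_j\cdot\omega)\,x\cdot\xi}\,d\xi . \tag{3}$$

Here $n_j\in\Lambda$, $n_j\cdot\omega>0$, and the $g_j$ are arbitrary smooth complex tangent fields on the sphere. Each $Z^\alpha U_0$ has the same form, so it is $O(1/\sigma)$ by stationary phase. The size of the wave is

$$\varepsilon=\max_{|\alpha|\le 2s+1}\ \sup\ \sigma|Z^\alpha U_0| . \tag{4}$$

For a field of order $\varepsilon/\sigma$, the permittivity changes by $\varepsilon^2/\sigma^2$ and the polarization is of order $\varepsilon^3/\sigma^3$. The term $\nabla(\nabla\cdot E)=-\nabla(\nabla\cdot N)$ is therefore of the same order as $\partial_t^2N$, and it cannot be dropped. Both terms contain as many derivatives as the linear part, so direct iteration loses smoothness at every step.

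## 3. Separation of variables in a strong field.

We first determine what separation of variables gives for the reduced equation used in [1],

$$-\Delta E+\partial_t^2\big(E+\Pi N(E)\big)=0,\qquad \kappa=1 . \tag{5}$$

The radial equation of [1] is $R''+2R'/r+k^2R+c_0R^3-2R/r^2=0$. Its proposed real solution $R=\sqrt{2/c_0}\,\sin(kr)/r$ leaves the remainder $-2R\cos^2(kr)/r^2$, so it is not exact. Exact separated solutions can be obtained as follows.

Let $\Lambda$ be finite, with $n\cdot\omega\ne0$ on $\Lambda$. Then $K=-\partial_t^2$ is positive definite on the finite-dimensional space of real functions of $\theta$ with harmonics in $\Lambda$. Put $E=u(\theta,r)\hat x$, so that the three Cartesian components are the three real harmonics with $l=1$. Equation (5) becomes

$$u''+\frac2ru'-\frac2{r^2}u+K(u+\Pi u^3)=0 .$$

The solutions regular at the origin satisfy

$$\frac{u(r)}{r}=y_0-\frac13\int_0^r\Big(1-\frac{\varrho^3}{r^3}\Big)K(u+\Pi u^3)(\varrho)\,d\varrho . \tag{6}$$

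By contraction, (6) has a solution near $r=0$ for every $y_0=\Pi y_0$. For $v=ru$ define

$$H=\tfrac12\langle v'K^{-1}v'\rangle+\tfrac12\langle v^2\rangle+\frac{\langle v^4\rangle}{4r^2}.$$

The differential equation gives

$$H'=\frac{2\langle v'K^{-1}v\rangle}{r^2}-\frac{\langle v^4\rangle}{2r^3}\le \frac{CH}{r^2}.$$

Hence the solution continues to all $r$, and $v$ stays bounded. Every frequency present in $y_0$ is present in $u$. At $r=1$, (6) gives $|y_0|\le C(\sup|u|+\sup|u|^3)$, so the amplitude grows without bound with $y_0$. This is the usual energy argument for radial Helmholtz equations [18], applied to several frequencies.

**Result 1.** *For any finite set of nonzero frequencies, (5) has exact separated $l=1$ solutions which contain all these frequencies, decay as $1/r$, and have arbitrarily large amplitude.*

These fields do not solve (2). They are gradients, so (2) would force $B=0$, then $E+\Pi N(E)=0$, and finally $\langle|E|^2+|E|^4\rangle=0$. The reduced equation thus has spurious solutions, and we return to the full system.

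## 4. Energy and momentum of the scattered wave.

In Sections 4 and 5, the constants $C$ depend only on $d,\omega,s$. Consider a field $V=(e,b)$ driven by a polarization $P$, with auxiliary absorption $0\le\delta\le1$:

$$(\partial_t+\delta)(e+P)=\nabla\times b,\qquad(\partial_t+\delta)b=-\nabla\times e,\qquad\nabla\cdot(e+P)=\nabla\cdot b=0 . \tag{7}$$

Put $J=(\partial_t+\delta)P$, $\rho=-\nabla\cdot P$, and

$$W=\tfrac12|V|^2,\qquad G=e\times b,\qquad T=WI-e\otimes e-b\otimes b .$$

The energy and momentum laws are

$$(\partial_t+2\delta)W+\nabla\cdot G=-J\cdot e,\qquad(\partial_t+2\delta)G+\nabla\cdot T=-\rho e-J\times b . \tag{8}$$

Their time derivatives vanish on averaging. With the subscript $r$ for radial components, we have

$$\operatorname{tr}T=W,\qquad T_{rr}=W-e_r^2-b_r^2,\qquad W-G_r=\tfrac12|Q|^2,\qquad Q:=(e-b\times\hat x,\ b_r). \tag{9}$$

We call $V$ *outgoing* if $\|Q\|<\infty$. This is an integral form of the Silver-Müller radiation condition. Polarizations are measured by

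$$[P]=\|\sigma P\|+\|\sigma\partial_tP\|+\|\sigma\nabla\cdot P\| .$$

For $0<h\le1$, let $S_h$ be the projection on $\{n\in\Lambda:|n|\le1/h\}$ followed by convolution with a smooth radial mollifier $j_h$ supported in $|x|\le h$. It is self-adjoint and commutes with every $Z^\alpha$. It is bounded, uniformly in $h$ and $\Lambda$, in the norms $\|\sigma^{\pm1}\cdot\|$.

Two cases will occur:

- **(A)** $\delta=h>0$, $S=S_h$, and $V,P$ are smooth and rapidly decreasing with all derivatives.
- **(B)** $\delta=0$, $S=\Pi$, $V$ is outgoing, and $V,\partial_tV,\nabla V$ are $O(1/\sigma)$.

In both cases suppose that

$$P=SaSe+p,\qquad a=a^{\mathsf T},\qquad |a|+|\partial_ta|+|\nabla a|\le\eta\,\sigma^{-2},\qquad [p]<\infty, \tag{10}$$

where $a(\theta,x)$ is a real matrix. We estimate $V$ by $p$ alone.

Take $X=x/\sigma$. By (9),

$$T:\nabla X=\frac{W}{\sigma^2}+\frac{r}{\sigma^2}\,(e_r^2+b_r^2)\ge\frac W{\sigma^2}.$$

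Multiply the momentum law by $X$ and integrate over $r<R$. Since $|X|\le1$, $|G|\le W$ and $T_{rr}\le W$,

$$\int_{r<R}\frac W{\sigma^2}\le2\delta\int_{r<R}W+\int_{r=R}W+\int_{r<R}X\cdot(\rho e+J\times b).$$

The energy law gives

$$2\delta\int_{r<R}W+\int_{r=R}G_r=-\int_{r<R}J\cdot e . \tag{11}$$

Insert $W=G_r+\frac12|Q|^2$ on the sphere and use (11). Then let $R\to\infty$ along a sequence on which $\int_{r=R}|Q|^2\to0$. We obtain

$$\tfrac12\|V/\sigma\|^2\le\int\big[X\cdot(\rho e+J\times b)-J\cdot e\big]. \tag{12}$$

The part $p$ of $P$ contributes at most $C[p]\,\|V/\sigma\|$ to the right side.

For the other part, write $u=Se$ and $P^a=Sau$, with current $J^a$ and charge $\rho^a$. By the symmetry of $a$,

$$\int J^a\cdot e=\int u\cdot\big(\tfrac12\partial_ta+\delta a\big)u .$$

Next integrate by parts in $x$ and $\theta$. Use $(-\partial_t+\delta)b=\nabla\times e+2\delta b$ and the identity

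$$\nabla(X\cdot e)+(\nabla\times e)\times X=(X\cdot\nabla)e+\sum_ke_k\nabla X_k .$$

This gives

$$\int X\cdot(\rho^ae+J^a\times b)=\int P^a\cdot\Big[(X\cdot\nabla)e+\sum_ke_k\nabla X_k+2\delta\,b\times X\Big].$$

Only the first term contains a derivative of the field. Again by the symmetry of $a$, it equals

$$-\tfrac12\int u\cdot\big(a\,\nabla\cdot X+(X\cdot\nabla)a\big)u+\int au\cdot\big(S(X\cdot\nabla)-(X\cdot\nabla)S\big)e .$$

The commutator vanishes in case (B). In case (A) it is a projection in $\theta$ composed with the integral operator whose kernel is

$$(\nabla j_h)(x-y)\cdot\big(X(y)-X(x)\big)-j_h(x-y)\,\nabla\cdot X(y).$$

Since $X$ is Lipschitz, this kernel is bounded by $Ch^{-3}$, and it is supported in $|x-y|\le h$. The commutator is therefore uniformly bounded in the norm $\|\cdot/\sigma\|$.

Altogether $P^a$ contributes at most $C\eta\|V/\sigma\|^2$ to (12). There is thus a fixed $\eta_0>0$ such that

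$$\|V/\sigma\|\le C\,[p]\qquad\text{whenever }\eta\le\eta_0 . \tag{13}$$

No derivative of $V$ occurs on the right, and no lower bound on $|n\cdot\omega|$ has been used.

A second estimate is needed to obtain the decay $1/r$. In case (A), multiply the energy law by $r$ and the momentum law by $x$, subtract, and integrate. By (9),

$$\tfrac12\int(1+2\delta r)|Q|^2=\int r\big[\rho e_r-J\cdot(e-b\times\hat x)\big].$$

Since $|e_r|\le|Q|$, it follows that $\|Q\|\le C[P]$. Also, (11) and (13) with $a=0$ give, for every $R$,

$$\int_{r=R}G_r\le\|\sigma J\|\,\|V/\sigma\|\le C[P]^2 .$$

Let $\|V\|_*$ be the supremum of the $L^2$ norms of $V$ over the shells $R<r<R+1$, $R\ge0$. From $W=G_r+\frac12|Q|^2$ we conclude that

$$\|V\|_*+\|Q\|\le C\,[P]. \tag{14}$$

Finally, apply the Sobolev inequality on the product of the torus, the interval $[R,R+1]$ and the unit sphere, or on the torus times the unit ball near the origin. This manifold has dimension $d+3$. The rotation generators control the angular derivatives, and the volume element supplies the factor $R^2$. Hence

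$$\sup\sigma|w|\le C\sum_{|\beta|\le s_0}\|Z^\beta w\|_*,\qquad s_0=\Big\lfloor\frac{d+5}2\Big\rfloor\le s-2 . \tag{15}$$

The operators $S_h$ are uniformly bounded in the norm $\|\cdot\|_*$ as well.

## 5. Exact parametric solutions.

We look for $U=U_0+V$ with $V$ outgoing, and begin with a regularized problem. Assume $\varepsilon>0$ and fix $0<h\le1$. Put $S=S_h$ and $\chi=\chi_0(hr)$, where the smooth cutoff $\chi_0$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Each $Z^\alpha\chi$ is bounded uniformly in $h$, because $\chi$ is radial.

For a real $e\in L^2$ define

$$\tilde E=E_0+Se,\qquad \mu=\max_{|\beta|\le s}\ \sup_{r\le2/h}\sigma|Z^\beta\tilde E|,\qquad P=\tau(\mu)\,S\big(\chi N(\tilde E)\big). \tag{16}$$

Here $\tau$ is continuous with values in $[0,1]$, equal to $1$ for $\mu\le2\varepsilon$ and to $0$ for $\mu\ge3\varepsilon$.

The polarization $P$ is smooth and compactly supported, and it has finitely many harmonics. Put $z=h-in\cdot\omega$ and $\Gamma_z=\exp(-zr)/(4\pi r)$. System (7) with $\delta=h$ has the rapidly decreasing solution

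$$e'_n=\Gamma_z*\big(\nabla(\nabla\cdot P_n)-z^2P_n\big),\qquad b'_n=z\,\nabla\times(\Gamma_z*P_n).$$

The map $e\mapsto e'$ is continuous on $L^2$, since $S$ is smoothing. We always have $|\tau\chi N(\tilde E)|\le C\varepsilon^3$. Thus, for fixed $h$, the polarizations have a common compact support and are bounded in every $C^k$, and the range of the map is precompact. Schauder's theorem gives a fixed point $e'=e$. Let $V=(e,b')$.

At this point $\tau\ne0$. Otherwise $e=0$, so $\mu\le\varepsilon$ and $\tau=1$. Therefore

$$|Z^\beta\tilde E|\le3\varepsilon/\sigma\qquad\text{on }\operatorname{supp}\chi,\quad|\beta|\le s. \tag{17}$$

We now bound the finite quantity

$$Y=\sum_{|\alpha|\le2s}\|Z^\alpha V/\sigma\|$$

independently of $h$. The field $Z^\alpha V$ solves (7) with polarization $Z^\alpha P$. For $1\le|\alpha|\le2s$, the Leibniz rule gives

$$Z^\alpha P=SaS\,Z^\alpha e+p_\alpha,\qquad a=\tau\chi N'(\tilde E)=\tau\chi\kappa\big(|\tilde E|^2I+2\tilde E\otimes\tilde E\big).$$

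The matrix $a$ is symmetric, and by (17) it satisfies (10) with $\eta=C\varepsilon^2$.

The remainder $p_\alpha$ is $\tau S$ applied to a sum of terms of two kinds. One term is $\chi N'(\tilde E)Z^\alpha E_0$. The others are derivatives of $\chi$ times trilinear expressions in $Z^{\gamma_1}\tilde E$, $Z^{\gamma_2}\tilde E$, $Z^{\gamma_3}\tilde E$, with every $|\gamma_i|\le|\alpha|-1$ and $\sum|\gamma_i|\le|\alpha|$.

The norm $[\,\cdot\,]$ adds one derivative. The first term then contributes at most $C\varepsilon^3$, by (4), (17) and $\sigma^{-2}\in L^2$. In the other terms every factor has order at most $2s$, and the total order is at most $2s+1$. Two of the three factors thus have order at most $s$ and obey (17). The third obeys $\|Z^\gamma\tilde E/\sigma\|\le C(\varepsilon+Y)$. Consequently

$$[p_\alpha]\le C\varepsilon^2(\varepsilon+Y)\quad(1\le|\alpha|\le2s),\qquad [Z^\alpha P]\le C\varepsilon^2(\varepsilon+Y)\quad(|\alpha|\le2s-1), \tag{18}$$

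where the second bound follows from the same count.

Apply (13) to each $Z^\alpha V$, taking $a=0$ and $p=P$ when $\alpha=0$. This gives $Y\le C\varepsilon^2(\varepsilon+Y)$, so $Y\le C\varepsilon^3$ for small $\varepsilon$. By (14) and (18),

$$\|Z^\alpha V\|_*\le C\varepsilon^3\quad(|\alpha|\le2s-1),\qquad\|Q\|\le C\varepsilon^3 .$$

Since $2s-1-s_0\ge s+1$, inequality (15) yields

$$|Z^\alpha V|+|Z^\alpha Se|\le C\varepsilon^3/\sigma,\qquad|\alpha|\le s+1 . \tag{19}$$

In particular $\mu\le\varepsilon+C\varepsilon^3\le2\varepsilon$, and so $\tau=1$.

Now let $h\to0$. By (19) and the Arzelà-Ascoli theorem, a subsequence of the fields $V$ converges locally in $C^s$. At a fixed point $Se=j_h*e$, so $Se$ has the same limit as $e$. Hence $P\to\Pi N(E_0+e)$ locally in $L^2$. The limit $U=U_0+V$ solves (2) in distributions, and therefore classically. It retains (19) for $|\alpha|\le s$, and $\|Q\|\le C\varepsilon^3$ by Fatou's lemma.

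For uniqueness, let $U^1,U^2$ be two solutions such that

$$U-U_0\ \text{ is outgoing},\qquad \sigma\big(|U|+|\partial_tU|+|\nabla U|\big)\le\varepsilon_1 . \tag{20}$$

Their difference $(e,b)$ solves (7) in case (B), with

$$P=\Pi a\Pi e,\qquad a=\int_0^1N'\big(E^2+\lambda(E^1-E^2)\big)\,d\lambda .$$

Fix $\varepsilon_1$ so small that this $a$ satisfies (10) with $\eta\le\eta_0$. Then (13) with $p=0$ gives $U^1=U^2$. The constructed solution satisfies (20) for small $\varepsilon$. Estimate (13) with $P=0$ also shows that different waves $U_0$ give different solutions.

The same comparison measures the error of a coupled-wave model. Let $U$ solve (1) and let $U^\Lambda$ solve (2) with the same $U_0$. Their difference has polarization $ae+p$, with $p=(1-\Pi)N(E^\Lambda)$. Suppose $\Lambda$ contains all $|n|\le M$. The derivatives of $N(E^\Lambda)$ up to order $s$ are $O(\varepsilon^3\sigma^{-3})$, so Parseval's identity gives $[p]\le C\varepsilon^3M^{1-s}$, and (13) applies. We have proved the main result.

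**Result 2.** *Let $\kappa=\pm1$, $\omega\in\mathbb R^d$ and $s\ge d+4$. There are positive constants $\varepsilon_0,\varepsilon_1,C$ with the following property. For every wave (3) of size $\varepsilon\le\varepsilon_0$, the full Maxwell equations (1) have exactly one $C^s$ solution satisfying (20), and*

$$|Z^\alpha(U-U_0)|\le\frac{C\varepsilon^3}{1+r},\qquad|\alpha|\le s .$$

*The same holds for every system (2), with the same constants. If $\Lambda$ contains the harmonics of $U_0$ and all $|n|\le M$, where $M\ge1$, then*

$$\|(U-U^\Lambda)/\sigma\|\le C\varepsilon^3M^{1-s}.$$

The proof also covers the complex law $N=\kappa(E\cdot E^*)E$ written in [1]. One adds the laws (8) for the real and imaginary parts, and $N'$ remains symmetric as a real $6\times6$ matrix.

## 6. Optical mesons and their localization.

Take $\omega=(\omega_3,\Omega)$ and $n_j=(1,j)$ for $|j|\le j_0$, with all frequencies $\omega_3+j\Omega$ positive. This is a central wave with $j_0$ symmetric pairs of signal waves. The $g_j$ are arbitrary, so Result 2 places no condition on the polarizations.

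To obtain vortices, choose the multipoles

$$g_j=A_j\,\xi\times\nabla_\xi Y_{l_j}^{m_j}+A_j'\,\nabla_\xi Y_{l_j}^{m_j},\qquad m_j=m_0+jq . \tag{21}$$

Here $m_0,q$ are any integers, $l_j\ge\max(1,|m_j|)$, and $A_j,A_j'$ are small complex constants. The choice $j_0=l_j=q=1$, $m_0=0$ gives a triplet with the quantum numbers of [1]. The choice $j_0=l_j=l$, $m_j=j$ gives a complete multiplet of $2l+1$ waves for any $l\ge1$.

Let $\mathcal R$ be the rotation about the $z$ axis through an angle $\varphi_0$, and put $\mathbf m=(m_0,q)$. The transformation

$$U(\theta,x)\mapsto\mathcal R\,U(\theta-\varphi_0\mathbf m,\ \mathcal R^{-1}x)$$

preserves equations (1), conditions (20) and the wave (21). By uniqueness it preserves the exact solution. Hence, in cylindrical components,

$$U_n=U_n^{0}\big(\sqrt{x_1^2+x_2^2},\,x_3\big)\,e^{i(n\cdot\mathbf m)\varphi}\qquad\text{for every }n\in\mathbb Z^2 . \tag{22}$$

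The sideband $\omega_3+j\Omega$ has charge $m_0+jq$ for every $j$, and the wave $3\omega_3+j\Omega$ has charge $3m_0+jq$. Harmonics with $|n\cdot\mathbf m|\ge2$ vanish on the axis. The conversion rule known from envelope theory [4] therefore holds exactly for these solutions of Maxwell's equations.

New harmonics are in fact generated. Let $U_0=\lambda U_*$, and suppose $n\cdot\omega\ne0$ and $N(E_*)_n\not\equiv0$. If $E_n$ vanished identically, (1) would give $B_n=0$ and then $N(E)_n=0$. This is impossible for small $\lambda\ne0$, because $N(E)_n=\lambda^3N(E_*)_n+O(\lambda^5)$.

It remains to ask whether a stronger field could be better localized. We use a virial argument of the kind known for Yang-Mills fields [19] and for the monochromatic curl-curl equation [20]. Let $U$ be any solution of (2) with bounded $E$. For $\kappa=-1$ assume also that $|E|<2$, which includes the whole hyperbolic range $|E|^2<1/3$.

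Average the momentum law (8) with $V=U$, $\delta=0$ and $P=\Pi N(E)$:

$$\nabla\cdot\langle T\rangle=\big\langle E\,\nabla\cdot P-P\times(\nabla\times E)\big\rangle .$$

Since $E=\Pi E$, we may replace $P$ by $N(E)$ inside this average. The right side is then a divergence, and we get

$$\nabla\cdot\langle\mathcal T\rangle=0,\qquad\mathcal T=T+\kappa|E|^2\big(\tfrac14|E|^2I-E\otimes E\big).$$

Multiplication by $x$ and integration give

$$\Phi(R):=\int_{r<R}\operatorname{tr}\mathcal T=R\int_{r=R}\mathcal T_{rr},\qquad\operatorname{tr}\mathcal T=\tfrac12|U|^2-\tfrac\kappa4|E|^4 . \tag{23}$$

Suppose first that $\|U\|<\infty$. Then $\mathcal T$ is integrable, so $\Phi(R)\to0$ along a sequence, and $\int\operatorname{tr}\mathcal T=0$.

Put $D=E+\Pi N(E)\in L^2$. For $\nu=n\cdot\omega\neq0$ we have $-i\nu D_n=\nabla\times B_n$ and $i\nu B_n=\nabla\times E_n$. Integration by parts gives $\int E_n^*\cdot D_n=\int|B_n|^2$. For $\nu=0$ both sides vanish. Indeed $B_n\in L^2$ then has zero curl and divergence, and the curl-free $E_n$ is orthogonal to the divergence-free $D_n$. Summing over $n$,

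$$\int|B|^2=\int\big(|E|^2+\kappa|E|^4\big).$$

Together with $\int\operatorname{tr}\mathcal T=0$, this gives $\int|E|^2(1+\kappa|E|^2/4)=0$. Hence $U=0$.

Suppose next only that $|E|\le C\sigma^{-\gamma}$ for some $\gamma>0$. Beyond some radius $R_0$ we have $|E|\le1$, and there $\Phi'(R)\ge\frac14\int_{r=R}|U|^2$. From (9),

$$\operatorname{tr}\mathcal T-\mathcal T_{rr}=E_r^2+B_r^2+\kappa|E|^2\big(E_r^2-\tfrac12|E|^2\big)\ge-\tfrac12|E|^4 .$$

For $\Psi=\Phi/R$ and $R\ge R_0$ it follows that

$$R\Psi'=\int_{r=R}(\operatorname{tr}\mathcal T-\mathcal T_{rr})\ge-w\,\Phi'=-w\,(\Psi+R\Psi'),\qquad w=CR^{-2\gamma}.$$

Thus $\Psi'\ge-w\Psi/\big((1+w)R\big)$, and $w/R$ is integrable at infinity.

If $\Psi$ is positive at one point beyond $R_0$, Gronwall's inequality keeps it above a positive constant from there on. Since $\operatorname{tr}\mathcal T\le C|U|^2$, the energy in a ball then grows at least linearly. If instead $\Psi\le0$ for all $R\ge R_0$, the lower bound for $\Phi'$ gives $\|U\|<\infty$, and so $U=0$.

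**Result 3.** *Let $U\not\equiv0$ solve (1) or (2) with bounded $E$. The amplitude is arbitrary for $\kappa=1$, and $|E|<2$ for $\kappa=-1$. Then $U$ has infinite energy. If $E$ decays like any positive power of $1/r$, then*

$$\liminf_{R\to\infty}\frac1R\int_{r<R}\big(|E|^2+|B|^2\big)>0 .$$

*In particular $U=o(1/r)$ is impossible, and the decay in Result 2 is optimal.*

## 7. Conclusion.

Parametric vortex waves localized in three dimensions exist as exact solutions of Maxwell's equations in a homogeneous Kerr medium. Every sufficiently weak incoming wave (3) produces one, whatever its number of frequencies, its polarizations and its angular momenta. The coupled-wave models converge to this solution as more harmonics are kept, and for the incoming vortices (21) each harmonic has the exact charge (22).

These states are standing waves sustained by radiation from infinity. A focusing medium admits no periodic or quasi-periodic classical state at rest with bounded field and finite energy, however strong the field.

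For the full Maxwell equations, existence is proved only below a threshold $\varepsilon_0$ that we have not evaluated. In the strong field $|E|\gtrsim1$ it is proved only for the reduced equation (5). Strong-field existence for (1), and the stability of the solutions, are not settled here.
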